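\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Sharp bounds for semigroup identities]
{Sharp bounds for associative algebras satisfying a semigroup identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riley and Wilson proved that, for an associative algebra $R$ over an infinite
field, it is equivalent to satisfy a reduced semigroup identity, an Engel
identity, or a Morse identity under the circle operation. We show how the
degrees of these identities depend on one another. In characteristic zero, the
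first Morse identity to hold in all $n$-Engel algebras has index
$\frac13n\log_3n+O(n)$. The index has order $n\log n$ in every odd
characteristic, and order $\log n$ in characteristic two. Conversely, a reduced
semigroup identity of degree $n+1$ implies the Engel identity of degree $2n$ in
every characteristic, and $2n$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By a classical theorem of Malcev and of Neumann and Taylor
(\cite{malcev,neumann-taylor}), nilpotence of a given class in a group can be
expressed by a semigroup identity. Riley and Tasi\'c (\cite{riley-tasic}) found
the counterpart for an associative algebra $R$ and its circle semigroup
$(R,\circ)$, where $x\circ y=x+y+xy$. Here the $n$th Malcev identity expresses
Lie nilpotence of class at most $n$. Our subject is the corresponding question
for the Engel condition.

Put $e_0(x,y)=x$ and $e_{n+1}=[e_n,y]$. An algebra is {\em $n$-Engel} if it
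satisfies $e_n=0$. Define words $u_N$ and $v_N$ by
$$u_0=x,\qquad v_0=y,\qquad u_{N+1}=u_Nv_N,\qquad v_{N+1}=v_Nu_N.$$
The {\em Morse identity of index $N$} is $u_N=v_N$; each of these identities
implies the next. A semigroup identity $u=v$ (with $u$, $v$ distinct words), or
a nontrivial {\em binomial identity} $\alpha_1u+\alpha_2v=0$, is {\em reduced}
if $u$ and $v$ differ both in their first and in their last letters. Its
{\em degree} is the length of the longer word. A {\em reduced partial linear
identity} of degree $n+1$ has the form
\begin{equation}
\label{partial}
\sum_{i=0}^n\alpha_iy^ixy^{n-i}=0,\qquad \alpha_0\alpha_n\neq0.
\end{equation}

We keep the hypotheses of \cite{riley-wilson}: $K$ is an infinite commutative
domain, and all $K$-algebras are associative and torsion-free over $K$. The main
theorem of Riley and Wilson (\cite[Theorem 1.1]{riley-wilson}) says that a
$K$-algebra which satisfies an identity of one of six kinds satisfies identities
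of all six. The kinds are: circle semigroup, reduced semigroup, reduced
binomial, reduced partial linear, Engel, and Morse (in the circle sense). Earlier
work in characteristic zero is due to Golubchik and Mikhalev
(\cite{golubchik-mikhalev}).

The qualitative theory has since been developed further. Riley (\cite{riley})
studied the Engel condition and the circle semigroup in arbitrary rings. Jespers,
Riley and Shahada (\cite{jespers-riley-shahada}) replaced semigroup identities by
the collapsing condition, and Finogenova (\cite{finogenova}) described the
varieties of rings, and of algebras over a finite field, that have a semigroup or
circle semigroup identity.

Less is known about degrees, and we know of no improvement on the bounds in
\cite{riley-wilson}. There \eqref{partial} is shown to imply $e_{3n-1}=0$, while
the index of the Morse identity is bounded, not explicitly, by the Lie nilpotency
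class of $2$-generator $n$-Engel algebras (\cite{riley-wilson:engel}). When
$\ch K\ne2$, the Morse identity of index $n$ in $(R,\circ)$ implies $e_n=0$, and
the theorem of Riley and Tasi\'c might suggest the converse. (A similar guess about
Engel identities of unit groups was refuted for $n=5$ by Deryabina and
Krasilnikov in \cite{deryabina-krasilnikov}.) Our main result shows that the
converse fails, and by how much.

Let $\mu_K(n)$ be the least $N$ such that $u_N=v_N$ holds in $(R,\circ)$ for
every $n$-Engel $K$-algebra $R$. All implied constants below are absolute.

\begin{theorem}
\label{morse}
Let $n\geq2$.
\begin{enumerate}
\item If $\ch K=0$ then $\mu_K(n)=\frac13n\log_3n+O(n)$.
\item If $\ch K$ is odd then
$$\tfrac14n\log_3n-O(n)\leq\mu_K(n)\leq\tfrac{10}3n\log_3n+O(n).$$
\item If $\ch K=2$ then $\log_2n\leq\mu_K(n)\leq8\log_2n+5$.
\end{enumerate}
\end{theorem}

For the implications that lead to the Engel identity we have exact bounds.

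\begin{theorem}
\label{engel}
Let $R$ be a $K$-algebra and $n\geq1$.
\begin{enumerate}
\item If $R$ satisfies a reduced semigroup, binomial or partial linear identity
of degree $n+1$, then $R$ is $2n$-Engel.
\item If $(R,\circ)$ satisfies an identity of degree $n+1$, then $R$ is
$n$-Engel.
\end{enumerate}
When $\ch K=0$, part \textup{(i)} is best possible for every $n$ and for each of
the three kinds of identity. When $\ch K=p>0$, part \textup{(ii)} is best
possible for every power $n$ of $p$.
\end{theorem}

The lower bounds in Theorem~\ref{morse}(i),(ii) and Theorem~\ref{engel}(i) all
come from one family of algebras.

\begin{example}
\label{example}
Let $K$ be an infinite field, and put
$$P=K[[t_0,\dots,t_k]],\qquad \Delta=\prod_{a<b}(t_a-t_b),\qquad
\mathfrak a=\{g\in P:\Delta g\in(t_0^m,\dots,t_k^m)\}.$$
Let $R(k,m)$ be the algebra of those upper triangular matrices over
$P/\mathfrak a$, with rows and columns numbered $0,\dots,k$, whose diagonal is
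$(f(t_0),\dots,f(t_k))$ for some $f\in tK[t]$. We shall see that $R(k,m)$
satisfies $x^m=0$, and so also the reduced semigroup identity $x^m=y^m$.
\end{example}

For this reason the two theorems remain sharp when they are combined.

\begin{corollary}
\label{combined}
Let $\ch K=0$. The least $N$ such that every reduced semigroup identity of degree
$n$ in a $K$-algebra $R$ forces $u_N=v_N$ in $(R,\circ)$ is
$\frac23n\log_3n+O(n)$.
\end{corollary}

The Morse identity of index $N$ has degree $2^N$. If any semigroup identity will
do, then our estimates and a theorem of Dud\'ik and Schulman give a far shorter
one.

\begin{theorem}
\label{short}
For each $n\geq2$ there is a reduced semigroup identity of degree
$n^{O(\log n)}$ which holds in both $(R,\circ)$ and $(R,\cdot)$ for every
$n$-Engel $K$-algebra $R$.
\end{theorem}

\section{Semigroup identities}

A $K$-algebra $R$ embeds in $F\otimes_KR$, where $F$ is the algebraic closure of
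the field of fractions of $K$, and the identities of $R$ hold in $F\otimes_KR$
because $K$ is infinite. Conversely, every $F$-algebra is a torsion-free
$K$-algebra. We therefore assume from now on that $K$ is an algebraically closed
field. Identities may then be split into homogeneous components. We identify
$(R,\circ)$ with the multiplicative semigroup $1+R$ in $K1\oplus R$.

Let $l$ and $r$ stand for left and right multiplication by $y$, so that
$e_n=(r-l)^nx$. The polynomials $f\in K[l,r]$ for which $R$ satisfies $f(l,r)x=0$
form a homogeneous ideal $\mathcal I$. The next proposition refines the
linearization used in \cite[Proposition 2.1]{riley-wilson}.

\begin{proposition}
\label{linear}
Let $R$ be a $K$-algebra and $n\geq1$.
\begin{enumerate}
\item If $R$ satisfies a reduced binomial identity of degree $n+1$, then it
satisfies a reduced partial linear identity of degree $n+1$.
\item If $(R,\circ)$ satisfies an identity of degree $n+1$, then $R$ is
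$n$-Engel.
\item The algebra $R(k,m)$ satisfies $x^m=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put all variables equal to $y$ in $\alpha_1u+\alpha_2v=0$. If the result is
nontrivial, then $R$ satisfies $y^{n+1}=0$ and hence $\sum_iy^ixy^{n-i}=0$.
Otherwise $\alpha_1=-\alpha_2$, and $u=x_{a_0}\cdots x_{a_n}$ and
$v=x_{b_0}\cdots x_{b_n}$ have equal length. Substitute $x_a\mapsto y+c_ax$ with
distinct scalars $c_a$. The part of $u-v$ linear in $x$ is
$\sum_i(c_{a_i}-c_{b_i})y^ixy^{n-i}$, which is reduced. This gives (i).

Now let $u=v$ hold in $(R,\circ)$, with $|u|=n+1\geq|v|$. If $|u|>|v|$, then the
lowest component of $(1+y)^{|u|}-(1+y)^{|v|}$ gives $y^q=0$, where $q$ is the
largest power of $\ch K$ dividing $|u|-|v|$, or $q=1$ in characteristic zero.
Thus $e_q=[x,y^q]=0$, and $q\le n$. If $|u|=|v|$, use the substitution above with
$c_a\in\{0,1\}$ chosen so that
\begin{equation}
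\label{g}
g(z)=\sum_{i=0}^n(c_{a_i}-c_{b_i})z^i\neq0.
\end{equation}
Then $\sum_i(c_{a_i}-c_{b_i})(1+l)^i(1+r)^{n-i}\in\mathcal I$. The lowest
component of this polynomial is a nonzero scalar multiple of $(l-r)^j$, where
$j\leq n$ is the multiplicity of $1$ as a root of $g$. This gives (ii).

For (iii), let $Z$ be an upper triangular matrix over $P$ with diagonal entries
$f(t_a)$. If $f'(0)\neq0$, then $f(t_a)-f(t_b)$ is a unit times $t_a-t_b$, and
Lagrange's formula
$$Z^m=\sum_af(t_a)^m\prod_{b\neq a}\frac{Z-f(t_b)}{f(t_a)-f(t_b)}$$
shows that $\Delta Z^m$ has entries in $(t_0^m,\dots,t_k^m)$. If $f'(0)=0$, it
follows that $(Z+c\diag(t_0,\dots,t_k))^m$ vanishes modulo $\mathfrak a$ for all
scalars $c\neq0$, and therefore for $c=0$ too.
\end{proof}

The substitution $y\mapsto y+y^2$ behind the following lemma comes from
\cite[Lemma 2.3]{riley-wilson}. The gain lies in using the whole ideal that it
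produces. For a form $\alpha\in K[l,r]$, write
$$\alpha(l+tl(l-r),r)=\sum_{j\geq0}\alpha^{[j]}t^j,$$
and let $J(\alpha)$ be the ideal generated by the $\alpha^{[j]}$. Each
$\alpha^{[j]}$ is a form of degree $\deg\alpha+j$.

\begin{lemma}
\label{forms}
Let $\alpha\in K[l,r]$ be a form of degree $n$.
\begin{enumerate}
\item If $\alpha\in\mathcal I$ then $J(\alpha)\subseteq\mathcal I$.
\item If neither $l$ nor $r$ divides $\alpha$ then $(l-r)^{2n}\in J(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $y\mapsto ay+by^2$ gives $\alpha(al+bl^2,ar+br^2)\in\mathcal I$ for
all $a,b\in K$. Hence all coefficients of this polynomial in $a,b$ lie in
$\mathcal I$. Replacing $a$ by $1-tr$ and $b$ by $t$ yields (i).

We prove (ii) by induction on $n$, the case $n=0$ being trivial. The substitution
defining $J$ sends $l-r$ to $(l-r)(1+tl)$, and $1+tl$ is invertible as a power
series in $t$. Thus $J((l-r)\beta)=(l-r)J(\beta)$, and we may assume that $l-r$
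does not divide $\alpha$. If $\ch K=p>0$, write $\alpha=\beta^p\gamma$, where no
linear factor occurs $p$ times in $\gamma$, and let $J$ be generated by the
$\gamma^{[j]}$ with $j<p$. If $\ch K=0$, put $\gamma=\alpha$ and $J=J(\alpha)$.
In both cases $J$ is stable under $\partial=l(l-r)\,\partial/\partial l$, since
$$\partial\gamma^{[j]}=j(2l-r)\gamma^{[j]}+(j+1)\gamma^{[j+1]}.$$

We claim that $J$ contains all forms of degree $2g$, where $g=\deg\gamma$. Put
$r=1$, so that the component $J_j$ becomes a space of polynomials in $l$ of degree
at most $j$. For $j\geq g$, let $W_j$ be its image in the $g$-dimensional algebra
$Q=K[l]/(\gamma)$. Since $\gamma\in J$, a polynomial of degree at most $j$ lies in
$J_j$ as soon as its image lies in $W_j$. Also $W_j+lW_j\subseteq W_{j+1}$.
Suppose that $W_{j+1}=W_j$. Then $W_j$ is an ideal, generated by a divisor
$\delta$ of $\gamma$. Now $\delta\in J_j$, so $l(l-1)\delta'\in J_{j+1}$, and
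hence $\delta$ divides $l(l-1)\delta'$. As $\delta$ is prime to $l(l-1)$, we get
$\delta'=0$. By the choice of $\gamma$, this makes $\delta$ constant and $W_j=Q$.
Thus $\dim W_j$ increases strictly until it reaches $g$. So $W_{2g}=Q$, which
proves the claim, and (ii) in characteristic zero.

In characteristic $p$ we show by induction on $i$ that
$(\beta^{[i]})^pf\in J(\alpha)$ for every form $f$ of degree at least $2g$. It is
enough to take $\deg f=2g$. By the claim, $f=\sum_{j<p}f_j\gamma^{[j]}$ with forms
$f_j$ of degree $2g-j$. Then
$$\sum_{j<p}f_j\alpha^{[pi+j]}=(\beta^{[i]})^pf+
\sum_{i'<i}(\beta^{[i']})^p\sum_{j<p}f_j\gamma^{[j+p(i-i')]},$$
and the inner sums on the right are forms of degree greater than $2g$. This
completes the induction on $i$. Finally, $(l-r)^{2\deg\beta}\in J(\beta)$ by the
induction on $n$. Taking $p$th powers and multiplying by $(l-r)^{2g}$ gives
$(l-r)^{2n}\in J(\alpha)$.
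\end{proof}

\subsection{Unital Engel algebras}

Adjoining a unit preserves the identity $e_n=0$. We need two bounds for algebras
satisfying $x^n=0$. In characteristic zero all products of $n^2$ elements vanish
(Razmyslov, \cite{razmyslov}). Over an infinite field of positive characteristic,
if there are $d$ generators, all products of $(d+2)n^4$ elements vanish (Domokos,
\cite[Corollary 1.4]{domokos}, using work of Derksen and Makam). Accordingly we put
$$\nu=n^2\quad\text{if }\ch K=0,\qquad \nu=(n+2)n^4\quad\text{otherwise}.$$
Let $A$ be the relatively free unital $n$-Engel algebra on $x,y$. It is graded by
the degree in each variable. Write $\mathfrak m$ for the ideal generated by $x$
and $y$.

\begin{proposition}
\label{filtration}
\begin{enumerate}
\item There are ideals $A=A_0\supseteq A_1\supseteq\cdots$ such that
$$A_iA_j\subseteq A_{i+j},\qquad [A_i,A]\subseteq A_{i+1},\qquad
[A,A]\subseteq A_2,\qquad A_{2\nu}=0.$$
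\item If $\ch K=0$ and $i_1+\dots+i_k\geq n^2$, then every $n$-Engel algebra
satisfies $e_{i_1}(z_1,y)\cdots e_{i_k}(z_k,y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In any unital $n$-Engel algebra $C$, expanding $e_n(z,c)=0$ shows that
$c^nC\subseteq Cc$ and $Cc^n\subseteq cC$. In particular, the subalgebra $Cy$
acts on the left module $C/Cy$ as an algebra of operators satisfying $x^n=0$. We
combine this with the standard decomposition into proper polynomials.

For (ii), let $C$ be relatively free on $y,z_1,\dots,z_k$, and let $B$ be the
unital subalgebra generated by the $e_i(z_j,y)$, $i\ge0$. Then $C=\sum_jBy^j$.
This sum is direct, because the automorphisms $y\mapsto y+\lambda$, $\lambda\in K$,
fix $B$ elementwise. Thus $B\cap Cy=0$. By Razmyslov's bound
$(Cy)^{n^2}C\subseteq Cy$, so every monomial of degree at least $n^2$ in $y$ lies
in $Cy$. The product in (ii) therefore lies in $B\cap Cy$.

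For (i), let $B$ instead be the unital subalgebra of $A$ generated by the Lie
commutators in $x,y$ of length at least $2$. Then $A=\sum_{i,j}x^iBy^j$, and
translating $x$ and $y$ by scalars shows that the sum is direct. Thus
$B\cap(xA+Ay)=0$. Consider a monomial of degree at least $\nu$ in $y$. If it has
the factor $x^n$, it lies in $xA$. If not, it begins with a product of $\nu$
elements taken from $y,xy,\dots,x^{n-1}y$. Such a product annihilates $A/Ay$ by the
bounds above, with $d=n$, and so the monomial lies in $Ay$. Hence $B$ vanishes in
degrees at least $\nu$ in $y$, and by symmetry the same holds for $x$.

Let $B_i$ be the sum of the components of $B$ of total degree at least $i$. Then
$B_{2\nu}=0$, and $\ad x$ and $\ad y$ map $B_i$ into $B_{i+1}$. It follows that
$A_i=AB_i=B_iA$ is an ideal and that $A_iA_j\subseteq A_{i+j}$. The quotient
$A/A_2$ is commutative, and the Leibniz rule gives $[A_i,A]\subseteq A_{i+1}$.
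\end{proof}

\section{Morse identities}

In this section $\ch K\neq2$. Evaluate $u_j$ and $v_j$ at $(1+x,1+y)$, and put
$s_j=(u_j+v_j)/2$ and $d_j=(u_j-v_j)/2$. Then
\begin{equation}
\label{recursion}
s_{j+1}=s_j^2-d_j^2,\qquad d_{j+1}=[d_j,s_j],
\end{equation}
and the Morse identity of index $N$ says that $d_N=0$. Both our bounds come from
expanding $d_N$ as a sum over trees.

A {\em tree on $[0,k]$} is a family $T$ of intervals with integer endpoints,
obtained as follows. Start from $[0,k]$, and repeatedly cut an interval $I$ into
$q(I)\geq3$ consecutive pieces, its {\em children}, until only unit intervals, the
{\em leaves}, remain. Each {\em inner point} $1,\dots,k-1$ is a cut point of
exactly one interval. Stopping early and renumbering the endpoints gives a smaller
tree, a {\em truncation} of $T$. When $k=3^h$, let $T_0$ be the tree in which every
cut is into three equal parts.

Give $[0,k]$ and its two endpoints {\em weight} $1$. If $I$ has weight $w(I)$, give
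its children and its cut points weight $w(I)/q(I)$. Writing $w_a$ for the weight of
the point $a$, we have $w([a,b])=\min(w_a,w_b)$. Let $w(T)$ be the total weight of
the inner points, let $w'(T)$ be the part of it coming from cuts with $q(I)\geq5$,
and let $c(T)$ be the total weight of the intervals that are cut. Since the cut
points of $I$ have total weight $(1-1/q(I))w(I)$, we have $c(T)\leq\frac32w(T)$.

A {\em labelling} attaches an integer $\tau_I\geq0$ to each $I\in T$. A
{\em branch} is the chain of all intervals containing a given leaf. Its
{\em length} is the sum of its labels plus the number of its intervals that are
cut. The weights of the leaves sum to $1$, and the average length of a branch with
respect to these weights is
\begin{equation}
\label{average}
c(T)+\sum_{I\in T}w(I)\tau_I.
\end{equation}

Let $\Lambda$ be the function on $[1,\infty)$ which equals $\frac23\log_3x$ at the
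powers of $3$ and is linear between them. Its slope on $[3^{\ell-1},3^\ell]$ is
$3^{-\ell}$. Thus $\Lambda$ is concave, and $\Lambda(x)\leq\frac23\log_3x$.

\begin{lemma}
\label{trees}
Let $T$ be a tree on $[0,k]$.
\begin{enumerate}
\item $w(T)+\frac1{30}w'(T)\leq\Lambda(k)$.
\item If $k=3^h$ and $T\neq T_0$, then $w(T)<\Lambda(k)$.
\item The $g$ heaviest inner points have total weight at most $\Lambda(g+1)$,
with equality when $T=T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda(3x)=\Lambda(x)+\frac23$, and the slope of $\Lambda$ at $x$ is at
least $1/(3x)$. Hence, for $q\geq3$ and $x\geq1$,
$$\Lambda(qx)-\Lambda(x)\geq1-\frac1q+\varepsilon_q,\qquad\text{where }
\varepsilon_q=\frac13\Bigl(\ln\frac q3-1+\frac3q\Bigr).$$
Here $\varepsilon_3=0$, $\varepsilon_4>0$, and $\varepsilon_q>\frac1{30}$ for
$q\geq5$. Part (i) is trivial for $k=1$. Otherwise let the children of $[0,k]$ have
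lengths $k_1,\dots,k_q$. By induction and concavity,
$$w(T)+\frac{w'(T)}{30}\leq1-\frac1q+\varepsilon_q+\frac1q\sum_i\Lambda(k_i)
\leq1-\frac1q+\varepsilon_q+\Lambda\Bigl(\frac kq\Bigr)\leq\Lambda(k).$$
This proves (i). The first inequality is strict unless $q=3$. If $q=3$ and $k=3^h$,
the second is strict unless all $k_i=3^{h-1}$, because $3^{h-1}$ is a corner of
$\Lambda$ or the end of its domain. So (ii) follows by induction.

For (iii), list the cuts in decreasing order of the weight of their cut points.
Each initial segment of the list defines a truncation, so (i) gives the bound for
the corresponding values of $g$. Between consecutive such values the total weight
is linear in $g$, while $\Lambda$ is concave. Equality for $T_0$ is read off from
the slopes of $\Lambda$.
\end{proof}

\subsection{The upper bound}

We use Stanley's hard Lefschetz theorem for
$Q=K[\lambda_1,\dots,\lambda_L]/(\lambda_1^n,\dots,\lambda_L^n)$ in characteristic
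zero (\cite{stanley}). If $b=L(n-1)$ and $b/2\leq j\leq b$, it says that
multiplication by $(\lambda_1+\dots+\lambda_L)^{2j-b}$ maps $Q_{b-j}$ onto $Q_j$.
Consequently every form of degree greater than $(L+1)(n-1)/2$ lies in the ideal
\begin{equation}
\label{lefschetz}
\bigl(\lambda_1^n,\dots,\lambda_L^n,(\lambda_1+\dots+\lambda_L)^n\bigr).
\end{equation}

\begin{proposition}
\label{upper}
Let $n\geq2$ and $N\geq1$, and suppose that $d_N\neq0$ in $A$. Then
$N\leq n+\frac13(2n+1)\log_3\nu$. If $\ch K=0$, then
$N\leq2n+\frac13(n+5)\log_3n$.
\end{proposition}

\begin{proof}
Since $A$ is graded, $d_N$ survives modulo some power of $\mathfrak m$. We work in
that quotient. Put $t=s_N-1$. For $f\in K[t_0,\dots,t_k]$, define
$f\langle z_1,\dots,z_k\rangle$ by linear extension from
$$t_0^{i_0}\cdots t_k^{i_k}\langle z_1,\dots,z_k\rangle=
t^{i_0}z_1t^{i_1}\cdots z_kt^{i_k}.$$
The $f$ for which this vanishes for all $z_1,\dots,z_k$ form an ideal
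$\mathfrak b$. The Engel identity, applied to $z_{a+1}\cdots z_b$ and $t$, gives
$(t_b-t_a)^n\in\mathfrak b$. In characteristic zero,
Proposition~\ref{filtration}(ii) says that $\mathfrak b$ also contains every form
of degree at least $n^2$ in the differences $t_a-t_{a-1}$.

By \eqref{recursion}, $s_j=(s_{j+1}+d_j^2)^{1/2}$, the root being given by the
binomial series. Downward induction shows that $s_j$, for $j<N$, is a polynomial
$\phi_j(t)$ plus a combination of monomials in $t,d_j,\dots,d_{N-1}$, each having
at least two factors $d_i$. Therefore
\begin{equation}
\label{backward}
d_{j+1}=\bigl(\phi_j(t_1)-\phi_j(t_0)\bigr)\langle d_j\rangle+
\sum f\langle d_{j_1},\dots,d_{j_q}\rangle,
\end{equation}
where each term of the sum has $q\geq3$ and $j\leq j_1,\dots,j_q<N$.

Starting from $d_N$, substitute \eqref{backward} repeatedly for every factor
$d_{j+1}$ with $j\geq1$. Each step either adds factors or lowers an index, and terms
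with many factors vanish, so the process ends. It expresses $d_N$ as a sum of terms
$f\langle d_1,\dots,d_1\rangle$. Each term determines a labelled tree: a use of the
sum in \eqref{backward} is a cut, and $\tau_I$ counts the uses of the first summand
at the position which eventually occupies the interval $I$. Thus
$$\prod_{I=[a,b]\in T}(t_b-t_a)^{\tau_I}\quad\text{divides }f.$$
No step lowers an index by more than $1$, so every branch has length at least
$N-1$. Fix a nonzero term, with tree $T$ on $[0,k]$. Then $f\notin\mathfrak b$. Also
$k<\nu$, since $d_1\in A_2$. Lemma~\ref{trees} gives $w(T)\leq\frac23\log_3\nu$ and
$c(T)\leq\log_3\nu$.

For $0<\theta<1$, the intervals of weight greater than $\theta$ form a truncation
$T_\theta$. Let $L(\theta)$ be the number of its leaves and $S(\theta)$ the sum of
its labels. Then $L(\theta)<1/\theta$, and $L(\theta)-1$ is the number of inner
points of weight greater than $\theta$. By \eqref{average},
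$$N-1\leq\log_3\nu+\int_0^1S(\theta)\,d\theta.$$
Let $\lambda_1,\dots,\lambda_L$ be the differences of the variables at consecutive
endpoints of $T_\theta$. The polynomial $f$ is divisible by a form of degree
$S(\theta)$ in these, and $\mathfrak b$ contains \eqref{lefschetz}. Hence
$S(\theta)\leq(n-1)L(\theta)$, so the integral is at most $(n-1)(1+w(T))$. This
gives the first bound.

In characteristic zero we have both $S(\theta)<n^2$ and
$S(\theta)\leq(L(\theta)+1)(n-1)/2$. Using the former for $\theta<1/n$ and the
latter otherwise, we find that
$$\int_0^1S(\theta)\,d\theta\leq n+\frac{n-1}2\bigl(2+w(T_{1/n})\bigr)
\leq2n-1+\frac{n-1}3\log_3n.$$
Since $\nu=n^2$, the second bound follows.
\end{proof}

\subsection{The lower bound}

Here we must show that the sum over trees does not cancel. Let $k\geq3$ be odd, and
work with matrices over the ring $P$ of Example~\ref{example}. Let $E$ have entries
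$1$ just above the diagonal and $0$ elsewhere, and take
$$x=\diag(t_0,\dots,t_k)+E,\qquad y=\diag(t_0,\dots,t_k)-E.$$
These represent elements of $R(k,m)$. By \eqref{recursion}, the $(a,b)$ entry of
$s_j$ vanishes unless $b-a$ is even, and that of $d_j$ vanishes unless $b-a$ is odd.
The diagonal part $Y_j$ of $s_j$ has entries $(1+t_a)^{2^j}$. The difference of the
entries in places $a$ and $b$ is a unit times $t_a-t_b$. So over the field of
fractions of $P$ there is a unique upper unitriangular $G_j$ with
$G_j^{-1}s_jG_j=Y_j$. Put
$$D_j=G_j^{-1}d_jG_j,\qquad
\Theta=\prod_{\substack{0<a<k\\a\text{ even}}}(t_a-t_0)
\prod_{\substack{0<a<k\\a\text{ odd}}}(t_a-t_k).$$

Call a tree {\em odd} if every $q(I)$ is odd. Given a tree $T$, assign to $t_a$ the
degree $w_a$. The {\em initial form} of a nonzero power series is its component of
least degree. We write $\ord_T$ for that degree, and extend both notions to
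fractions.

\begin{lemma}
\label{expansion}
\begin{enumerate}
\item If $d_N$ vanishes modulo $\mathfrak a$, then
$\Delta\Theta(D_N)_{0k}\in(t_0^m,\dots,t_k^m)$.
\item We can write $\Delta\Theta(D_N)_{0k}=\sum F_{T,\tau}$, summed over the labelled
odd trees on $[0,k]$ whose branches all have length $N$, where $F_{T,\tau}\in P$ and
$$\ord_TF_{T,\tau}\geq\ord_T\Delta+N-\tfrac12w'(T).$$
\item If every $q(I)=3$, then equality holds, and up to a nonzero scalar
$F_{T,\tau}$ has the same initial form as
$$\Delta\Theta\prod_{I=[a,b]\in T}(t_b-t_a)^{\tau_I}\prod(t_{b'}-t_{a'}),$$
the last product being over the pairs $a'<b'$ of cut points of one interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\diag(\zeta_0,\dots,\zeta_k)$ have distinct entries and let $U$ be strictly
upper triangular. Solving $(Y+U)G=GY$ and $G^{-1}(Y+U)=YG^{-1}$ recursively, with $G$
upper unitriangular, gives
\begin{equation}
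\label{gauge}
G_{ab}=\sum\prod_{i=1}^g\frac{U_{a_{i-1}a_i}}{\zeta_b-\zeta_{a_{i-1}}},\qquad
(G^{-1})_{ab}=\sum\prod_{i=1}^g\frac{U_{a_{i-1}a_i}}{\zeta_a-\zeta_{a_i}},
\end{equation}
where the sums run over chains $a=a_0<\dots<a_g=b$. For $Y+U=s_N$, only chains of
constant parity contribute. So the two factors of $\Theta$ clear the denominators in
row $0$ of $G_N^{-1}$ and column $k$ of $G_N$. Hence $\Theta(D_N)_{0k}$ is a
$P$-linear combination of entries of $d_N$, which proves (i).

By \eqref{recursion}, $H=G_j^{-1}G_{j+1}$ diagonalizes $Y_j^2-D_j^2$, and
$D_{j+1}=H^{-1}[D_j,Y_j]H$. Inserting \eqref{gauge} for $H$, we obtain
\begin{equation}
\label{forward}
(D_{j+1})_{ab}=\sum_{q\text{ odd}}\ \sum_{a=a_0<\dots<a_q=b}
V_q\prod_{i=1}^q(D_j)_{a_{i-1}a_i},
\end{equation}
where, with $z_i=(1+t_{a_i})^{2^j}$,
$$V_q=\sum_{\substack{0\le i<q\\i\text{ even}}}(z_{i+1}-z_i)
\prod_{\substack{0<g\leq i\\g\text{ even}}}\frac1{z_g^2-z_0^2}
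\prod_{\substack{i<g<q\\g\text{ odd}}}\frac1{z_g^2-z_q^2}.$$
Apply \eqref{forward} $N$ times, ending at $D_0=E$. This expresses $(D_N)_{0k}$ as a
sum over the labelled trees in (ii). The term of $(T,\tau)$ has one factor $V_{q(I)}$
for each cut, and $\tau_I$ factors $V_1$ for each $I=[a,b]$, each of the latter being
a unit times $t_b-t_a$. Let $F_{T,\tau}$ be this term multiplied by $\Delta\Theta$. Up
to units, a common denominator for $V_{q(I)}$ has one factor $t_a-t_b$ for each cut
point $a$ of $I$, with $b$ an endpoint of $I$. Since $w_a<w_b$, these factors are
distinct throughout the tree. Their product divides $\Delta$, so $F_{T,\tau}\in P$.

Consider a cut of $I$ into $q$ pieces, and put $\pi=w(I)/q$. Its cut points have
weight $\pi$ and its endpoints have weight at least $q\pi$. Each summand of $V_q$ has
$(q-1)/2$ factors in its denominator, so $\ord_TV_q\geq\pi-(q-1)\pi/2$. For $q=3$ more
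is true:
$$V_3=\frac{z_2-z_1+z_0-z_3}{(z_1+z_3)(z_0+z_2)}+
(z_3-z_0)\Bigl(\frac1{z_1^2-z_3^2}+\frac1{z_2^2-z_0^2}\Bigr).$$
The second summand has order at least $2\pi$. So $V_3$ has order $\pi$ and initial
form $2^{j-2}(t_{a_2}-t_{a_1})$.

By \eqref{average}, the factors $V_1$ have total order $N-c(T)$. Also
$\ord_T\Theta=w(T)$. Our cut contributes $q\pi$ to $c(T)$ and $(q-1)\pi$ to $w(T)$.
Its net contribution to $\ord_TF_{T,\tau}-\ord_T\Delta-N$ is therefore
$\ord_TV_q-\pi$. This is $0$ for $q=3$ and at least $-(q-1)\pi/2$ for $q\geq5$, and
(ii) and (iii) follow.
\end{proof}

\begin{proposition}
\label{lower}
Let $M\geq21$ be an integer. Suppose that $m\geq3M/2$ if $\ch K=0$, and that
$m\geq2M$ otherwise. Then there are $k$ and $N>M(\log_3M-4)$ such that $u_N=v_N$ fails
in $(R(k,m),\circ)$.
\end{proposition}

\begin{proof}
Let $k=3^h$ be the largest power of $3$ with $7k\leq M$. Put
$$\sigma_\ell=M-3^{\ell+1}\quad(1\leq\ell\leq h),\qquad
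N=\sum_{\ell=1}^h(\sigma_\ell+1).$$
Then $N>(h-1)M>M(\log_3M-4)$. We construct a linear functional $\psi$ on $P$ which
kills $(t_0^m,\dots,t_k^m)$ and is nonzero on exactly one $F_{T,\tau}$. By
Lemma~\ref{expansion}, this suffices.

{\em Step 1: the functional.} Number the $\kappa=(k-1)/2$ cuts of $T_0$ in decreasing
order of weight. Say that $i$ has {\em level} $\ell$ if $3^{\ell-1}<2i<3^\ell$. The
two points of the $i$th cut then have weight $\pi_i^0=3^{-\ell}$. One is even and one
is odd; call their variables $\xi_i$ and $\eta_i$ respectively. Write
$\sigma_\ell+2=\beta_\ell+\gamma_\ell$, where
$\beta_\ell=\lfloor\sigma_\ell/2\rfloor+1$ if $\ch K=0$ and $\beta_\ell=0$ otherwise.
Neither $\beta_\ell$ nor $\gamma_\ell$ increases with $\ell$.

For $i$ of level $\ell$, define $\psi_i$ on $K[[\xi_i,\eta_i]]$ by
$$\psi_i(\xi_i^{\sigma_\ell+a}\eta_i^{\sigma_\ell+b})=
\binom a{\beta_\ell}\binom b{\gamma_\ell}\qquad
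(a,b\geq0,\ a+b=\sigma_\ell+4i+4),$$
and let it be zero on all other monomials. For a form $f$ of degree
$\sigma_\ell+4i+4$, the value $\psi_i((\xi_i\eta_i)^{\sigma_\ell}f)$ is the
coefficient of $X^{\beta_\ell}Y^{\gamma_\ell}$ in $f(1+X,1+Y)$. Hence
\begin{gather}
\label{kills}
\psi_i\text{ kills all multiples of }
(\xi_i\eta_i)^{\sigma_\ell}(\xi_i-\eta_i)^{\sigma_\ell+3},\\
\label{detects}
\psi_i\bigl((\xi_i\eta_i)^{\sigma_\ell+2i+1}(\xi_i-\eta_i)^{\sigma_\ell+2}\bigr)=
\pm\binom{\sigma_\ell+2}{\beta_\ell}\neq0.
\end{gather}
Let $\psi$ be the tensor product of all the $\psi_i$ with the functional taking the
coefficient of $t_0^1t_k^0$.

Let $\omega$ be a monomial with $\psi(\omega)\neq0$. For $i$ of level $\ell$, the
exponents of $\xi_i$ and $\eta_i$ in $\omega$ have sum $3(\sigma_\ell+1)+4i+1$. They
are at least $\sigma_\ell+\beta_\ell$ and $\sigma_\ell+\gamma_\ell$ respectively, and
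exceed these values by at most $4i+2\leq2\cdot3^\ell$. So they are less than
$M+\gamma_\ell\leq m$, and $\psi$ kills $(t_0^m,\dots,t_k^m)$.

{\em Step 2: trees other than $T_0$.} Let $T\neq T_0$ be an odd tree. All its
intervals have odd length, so half the points of each cut are even. The even and the
odd inner points therefore carry the same list of weights
$\pi_1\geq\dots\geq\pi_\kappa$. Ordering all the points by weight, we see that
$$\ord_T\Delta=\sum_{a<b}\min(w_a,w_b)=1+\sum_i(4i+1)\pi_i.$$
With $\omega$ as above, let $a_1\geq\dots\geq a_\kappa$ be the exponents of the
$\xi_i$ arranged in decreasing order, and let $b_1\geq\dots\geq b_\kappa$ be those of
the $\eta_i$. Put $\epsilon_i=a_i+b_i-4i-1$. By the rearrangement inequality, the
degree of $\omega$ with respect to $T$ is at most
$$1+\sum_i(a_i+b_i)\pi_i=\ord_T\Delta+\sum_i\epsilon_i\pi_i.$$

Since $\sigma_\ell-\sigma_{\ell+1}=2\cdot3^{\ell+1}$, the bounds in Step 1 show that
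the exponents can be sorted by permuting them within each level. Level $\ell$ contains
$3^{\ell-1}$ indices, so
$$\sum_i\epsilon_i\pi_i^0=\sum_\ell(\sigma_\ell+1)=N.$$
The $\epsilon_i$ decrease, and
$\epsilon_\kappa\geq3\sigma_h+2-(2k-1)=3M-11k+3>30$. By Lemma~\ref{trees}(iii), all
partial sums of $\sum_i(\pi_i^0-\pi_i)$ are nonnegative. The full sum is
$(\Lambda(k)-w(T))/2$, which is positive by Lemma~\ref{trees}(ii). Summation by parts
and Lemma~\ref{trees}(i) now give
$$N-\sum_i\epsilon_i\pi_i\geq\epsilon_\kappa\sum_i(\pi_i^0-\pi_i)
>15\bigl(\Lambda(k)-w(T)\bigr)\geq\tfrac12w'(T).$$
By Lemma~\ref{expansion}(ii), the degree of $\omega$ is less than $\ord_TF_{T,\tau}$.
Hence $\psi(F_{T,\tau})=0$ for every $\tau$.

{\em Step 3: the tree $T_0$.} With respect to $T_0$, every monomial $\omega$ as above
has degree exactly $\ord_{T_0}\Delta+N$. So $\psi$ sees only the initial form of
$F_{T_0,\tau}$. By Lemma~\ref{expansion}(iii), this is a nonzero scalar times
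$(t_0-t_k)^{1+\tau_{[0,k]}}\Phi_1\cdots\Phi_h$, where
$$\Phi_\ell=\Delta_\ell\prod_{i\text{ of level }\ell}
\xi_i^{\tau_i'+1}\eta_i^{\tau_i''+1}(\xi_i-\eta_i)^{\tau_i+1}.$$
Here $\tau_i$ is the label of the middle piece of the $i$th cut, and $\tau_i'$,
$\tau_i''$ are those of the outer pieces. The factor $\Delta_\ell$ is the Vandermonde
product of the variables of level $\ell$ multiplied by
$\prod(\xi_i\eta_i)^{3^{\ell-1}+1}$, there being $3^{\ell-1}+1$ heavier points. Thus
$\Delta_\ell$ is the alternating sum of the monomials in these variables whose
exponents are $3^{\ell-1}+1,\dots,3^\ell$ in some order.

The factors $\Phi_\ell$ involve disjoint sets of variables, so $\psi$ can be evaluated
one level at a time. Suppose that $\psi(F_{T_0,\tau})\neq0$. Then $\tau_{[0,k]}=0$. We
show by downward induction on $\ell$ that $\tau_i=\tau_i'=\tau_i''=\sigma_\ell$ for all
$i$ of level $\ell$. All branches have the same length, so the statement for the levels
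beyond $\ell$ forces $\tau_i=\tau_i'=\tau_i''$. Comparing total degrees in the variables
of level $\ell$, we find that these $\tau_i$ have average $\sigma_\ell$. By
\eqref{kills}, none exceeds $\sigma_\ell$. So all are equal to $\sigma_\ell$.

This leaves one labelling, and its branches do have length $N$. For it, the only
monomials of $\Delta_\ell$ that contribute have degree $4i+1$ in each pair
$\xi_i,\eta_i$. Taking the indices $i$ in increasing order, we see that the two exponents
must be $2i$ and $2i+1$. The relevant part of $\Phi_\ell$ is therefore
$$\pm\prod_{i\text{ of level }\ell}
(\xi_i\eta_i)^{\sigma_\ell+2i+1}(\xi_i-\eta_i)^{\sigma_\ell+2},$$
and $\psi(F_{T_0,\tau})\neq0$ by \eqref{detects}.
\end{proof}

\section{Proofs of Theorems}

We begin with Theorem~\ref{engel}. Part (i) follows from Proposition~\ref{linear}(i) and
Lemma~\ref{forms}, and part (ii) is Proposition~\ref{linear}(ii). The algebra
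$R(1,n+1)$ satisfies $x^{n+1}=y^{n+1}$ and $\sum_iy^ixy^{n-i}=0$. In it,
$$e_{2n-1}(E,\diag(t_0,t_1))=(t_1-t_0)^{2n-1}E,$$
where $E$ is the matrix unit in position $(0,1)$. In characteristic zero this is nonzero,
since $t_0^nt_1^n$ occurs in $(t_1-t_0)^{2n}$. So (i) is best possible. Next, the algebra
$U_n$ of strictly upper triangular matrices of size $n+1$ is $n$-Engel but not
$(n-1)$-Engel. If $n$ is a power of $\ch K$, then $(1+y)^n=1+y^n$ is central in $1+U_n$,
so $(U_n,\circ)$ satisfies $xy^n=y^nx$. So (ii) is best possible.

We turn to Theorem~\ref{morse}. The upper bounds in (i) and (ii) follow from
Proposition~\ref{upper}, since $\nu\leq3n^5$. An algebra satisfying $x^m=0$ is
$(2m-1)$-Engel. The lower bounds therefore follow from Proposition~\ref{lower}, with
$M=\lfloor n/3\rfloor$ and $m=\lceil3M/2\rceil$ in (i), and with $M=\lfloor n/4\rfloor$
and $m=2M$ in (ii).

Suppose that $\ch K=2$. Theorem~\ref{engel}(ii), applied to $U_n$, gives
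$2^{\mu_K(n)}>n$. For the upper bound, let $Z_b$ be the space of all $z\in A$ with
$[A_i,z]\subseteq A_{i+b}$ for every $i$. Then $Z_1=A$ and $A_b\subseteq Z_b$. Also
$z\in Z_b$ implies $z^2\in Z_{2b}$, because $\ad(z^2)=(\ad z)^2$. Evaluate $u_j$ and $v_j$
at $(1+x,1+y)$ and put $\delta_j=u_j-v_j$, so that
$$\delta_{j+1}=[\delta_j,v_j],\qquad v_{j+1}=v_j^2+v_j\delta_j.$$
Let $f_1=1$, $f_2=2$ and $f_{j+2}=f_{j+1}+f_j$. Induction gives $v_j\in Z_{f_j}$ and
$\delta_j\in A_{f_{j+1}}$. Hence $\delta_j=0$ once $f_{j+1}\geq6n^5$. As
$f_{j+1}\geq((1+\sqrt5)/2)^j$, this happens for some $j\leq8\log_2n+5$, proving (iii).

The upper bound in Corollary~\ref{combined} comes from Theorems~\ref{engel}(i) and
\ref{morse}(i). The lower bound is Proposition~\ref{lower} with $m=n$ and
$M=\lfloor2n/3\rfloor$.

It remains to prove Theorem~\ref{short}. Let $\rho(c)$ be the least length of two distinct
words $u,v$ in $x,y$ in which every word of length at most $c$ occurs equally often as a
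subsequence. Dud\'ik and Schulman (\cite{dudik-schulman}) proved that
$\rho(c)\leq c^{O(\log c)}$. Choose such words for $c=2\nu$. Then
$u(1+x,1+y)-v(1+x,1+y)$ has no term of degree at most $c$ in $\mathbb Z\langle x,y\rangle$.
By Magnus's theorem (\cite[Chapter 5]{mks}), $uv^{-1}$ lies in the $(c+1)$st term of the
lower central series of the free group. Now work modulo any power of $\mathfrak m$ in $A$.
Proposition~\ref{filtration}(i) and the formula $g^{-1}h^{-1}gh=1+g^{-1}h^{-1}[g,h]$ show
that, for $i\geq2$, the $i$th lower central term of the group $1+\mathfrak m$ lies in
$1+A_i$. So $u(1+x,1+y)=v(1+x,1+y)$ modulo every power of $\mathfrak m$, and hence in $A$.
Thus $u=v$ holds in $(R,\circ)$ whenever $R$ is $n$-Engel. By
\cite[Proposition 2.2]{riley-wilson}, an identity of $(R,\circ)$ remains valid when common
initial and final segments are cancelled, and it also holds in $(R,\cdot)$. This completes
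the proof.

\section{Comments}

The proof of Proposition~\ref{linear}(ii) bounds the Engel degree by the multiplicity of
$1$ as a root of \eqref{g}. For the Morse identity of index $N$ this polynomial is
$\pm\prod_{j<N}(1-z^{2^j})$. This justifies the remark in the introduction that
$u_N=v_N$ implies $e_N=0$ when $\ch K\neq2$. In characteristic zero, a nonzero polynomial
of degree at most $n$ with coefficients $0,\pm1$ has $1$ as a root of multiplicity
$O(\sqrt n)$ (\cite{borwein-erdelyi-kos}). So in that case the Engel degree in
Theorem~\ref{engel}(ii) drops to $O(\sqrt n)$. The same estimate was applied to
subsequence counts by Krasikov and Roditty (\cite{krasikov-roditty}).

The factor $\Delta$ in Example~\ref{example} is what keeps the nil index independent of
$k$. Antisymmetry plays a similar part in Kuzmin's lower bound for the nilpotency index of
nil algebras (see \cite[Section 3]{domokos}).

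We leave two questions unanswered.

\begin{itemize}
\item What is the precise growth of $\mu_K(n)$ in positive characteristic?
\item In characteristic zero, do all $n$-Engel algebras satisfy a common circle semigroup
identity of degree polynomial in $n$?
\end{itemize}

Concerning the first, Theorem~\ref{morse} gives only the order of magnitude, and the
constant $\frac13$ is wrong in every odd characteristic $p$. Indeed, if $n$ is a power of
$p$ then $e_n=[x,y^n]$, so $R(k,n)$ is $n$-Engel, and Proposition~\ref{lower} gives
$\mu_K(n)\geq\frac12n\log_3n-O(n)$.

Concerning the second, the least such degree lies between $\rho(n)$ and $\rho(2n^2)$. The
upper bound was proved above. For the lower bound, identify variables to obtain an identity
in two letters, and evaluate it in the free algebra with $R^{n+1}=0$. The question is thus
equivalent to asking whether $\rho$ grows polynomially. This is a form of the $k$-deck
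problem for words which, as far as we know, is open.

\begin{thebibliography}{99}

\bibitem{borwein-erdelyi-kos}
P.~Borwein, T.~Erd\'elyi and G.~K\'os, {\em Littlewood-type problems on $[0,1]$},
Proc. London Math. Soc. {\bf 79} (1999), 22--46.

\bibitem{deryabina-krasilnikov}
G.~Deryabina and A.~Krasilnikov, {\em A $5$-Engel associative algebra whose group of
units is not $5$-Engel}, arXiv:1305.1350.

\bibitem{domokos}
M.~Domokos, {\em Polynomial bound for the nilpotency index of finitely generated nil
algebras}, Algebra Number Theory {\bf 12} (2018), 1233--1242; arXiv:1705.01039.

\bibitem{dudik-schulman}
M.~Dud\'ik and L.~J.~Schulman, {\em Reconstruction from subsequences},
J. Combin. Theory Ser. A {\bf 103} (2003), 337--348.

\bibitem{finogenova}
O.~B.~Finogenova, {\em Varieties satisfying semigroup identities: algebras over a finite
field and rings}, Internat. J. Algebra Comput. {\bf 26} (2016),
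doi:10.1142/S0218196716500417.

\bibitem{golubchik-mikhalev}
I.~Z.~Golubchik and A.~V.~Mikhalev, {\em On varieties of algebras with semigroup
identity}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982), no.~2, 8--11.

\bibitem{jespers-riley-shahada}
E.~Jespers, D.~Riley and M.~Shahada, {\em Multiplicatively collapsing and rewritable
algebras}, Proc. Amer. Math. Soc. {\bf 143} (2015), 4223--4236.

\bibitem{krasikov-roditty}
I.~Krasikov and Y.~Roditty, {\em On a reconstruction problem for sequences},
J. Combin. Theory Ser. A {\bf 77} (1997), 344--348.

\bibitem{mks}
W.~Magnus, A.~Karrass and D.~Solitar, {\em Combinatorial group theory}, Interscience,
New York, 1966.

\bibitem{malcev}
A.~I.~Malcev, {\em Nilpotent semigroups}, Uchen. Zap. Ivanovsk. Ped. Inst. {\bf 4}
(1953), 107--111.

\bibitem{neumann-taylor}
B.~H.~Neumann and T.~Taylor, {\em Subsemigroups of nilpotent groups},
Proc. Roy. Soc. Ser. A {\bf 274} (1963), 1--4.

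\bibitem{razmyslov}
Yu.~P.~Razmyslov, {\em Trace identities of full matrix algebras over a field of
characteristic zero}, Math. USSR-Izv. {\bf 8} (1974), 727--760.

\bibitem{riley}
D.~M.~Riley, {\em Engel varieties of associative rings and the number of Mersenne
primes}, J. Algebra {\bf 261} (2003), 19--30.

\bibitem{riley-tasic}
D.~M.~Riley and V.~Tasi\'c, {\em Mal'cev nilpotent algebras}, Arch. Math. (Basel)
{\bf 72} (1999), 22--27.

\bibitem{riley-wilson}
D.~M.~Riley and M.~C.~Wilson, {\em Associative algebras satisfying a semigroup identity},
Glasgow Math. J. {\bf 41} (1999), 453--462; arXiv:math/9802039.

\bibitem{riley-wilson:engel}
D.~M.~Riley and M.~C.~Wilson, {\em Associative rings satisfying the Engel condition},
Proc. Amer. Math. Soc. {\bf 127} (1999), 973--976.

\bibitem{stanley}
R.~P.~Stanley, {\em Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods {\bf 1} (1980), 168--184.

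\end{thebibliography}

\end{document}
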